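\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\lr}{\preccurlyeq}
\newenvironment{proofof}[1]{\medskip\noindent{\bf Proof of #1.}}{\hspace*{\fill}$\blacksquare$\medskip}

\title{On exact Littlewood--Offord inequalities\\ for arbitrary distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider independent random vectors $X_1,\dots,X_n$ in $\R^d$ such that no atom of $X_i$ exceeds $\alpha_i$. Ju\v skevi\v cius and Kurauskas found the optimal bound on $\pr(X_1+\dots+X_n=x)$ when $n$ is even and the $\alpha_i$ are equal, and conjectured its form for odd $n$. We prove their conjecture. More generally, we obtain the optimal bound for every $n$ when the $\alpha_i$ lie in at most two of the intervals $[\frac1{k+1},\frac1k]$, and for arbitrary $\alpha_i$ bounded away from zero when the variance of the extremal sum is large. In the latter range the bound was known only up to a factor $1+o(1)$.

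We also disprove another conjecture of the same authors: for every odd $n\ge3$, weights $\pm1$ need not maximize the concentration of a linear combination of $n$ iid integer random variables.
\end{abstract}

\section{Introduction}

For a random vector $X$ in $\R^d$ write $Q(X)=\sup_x\pr(X=x)$. The Littlewood--Offord inequality of Erd\H os \cite{Erdos} gives the largest value of $Q(X_1+\dots+X_n)$ for independent real summands, each uniform on two points. Here we study the same quantity when nothing is assumed about the independent summands except that $Q(X_i)\le\alpha_i$.

Given $\alpha\in(0,1)$, write
\begin{equation}\label{kb}
\alpha^{-1}=k+\beta,\qquad k\in\{1,2,\dots\},\quad 0<\beta\le1,
\end{equation}
and let $U^\alpha$ take each of the values $0,\dots,k-1$ with probability $\alpha$ and the value $k$ with probability $\alpha\beta$. For independent $U_i$ distributed as $U^{\alpha_i}$ put
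\[
M(\alpha_1,\dots,\alpha_n)=\max_{w\in\{-1,1\}^n}Q(w_1U_1+\dots+w_nU_n).
\]
The inequality we are after is
\begin{equation}\label{main}
Q(X_1+\dots+X_n)\le M(\alpha_1,\dots,\alpha_n).
\end{equation}
It cannot be improved, since the variables $w_iU_i$ satisfy the constraints.

The main theorem of Ju\v skevi\v cius and Kurauskas \cite{JK} is \eqref{main} for even $n$ and equal $\alpha_i$, where alternating signs are optimal. The case of odd $n$ is their Conjecture~2. Later Ju\v skevi\v cius conjectured \eqref{main} for all $\alpha_i$, and Kurauskas \cite{K} proved it up to a factor that tends to $1$ as $\sum\Var U_i\to\infty$.

Call an index $i$ \emph{fractional} if $\alpha_i<\frac12$ and $\alpha_i^{-1}$ is not an integer. Inequality \eqref{main} is known when there are no fractional indices; Section~3 gives the history. Our main result is the following.

\begin{theorem}\label{t1}
Let $X_1,\dots,X_n$ be independent random vectors in $\R^d$ with $Q(X_i)\le\alpha_i\in(0,1)$. Suppose that the fractional indices can be split into two sets, possibly empty, such that each set either has at most two elements or has $\lfloor\alpha_i^{-1}\rfloor$ constant on it. Then \eqref{main} holds.
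\end{theorem}

In particular, \eqref{main} holds for arbitrary $\alpha_i$ when $n\le4$. Taking all $\alpha_i$ equal proves Conjecture~2 of \cite{JK}, without its assumption that the summands are identically distributed.

\begin{corollary}\label{c1}
For all $n\ge1$ and $\alpha\in(0,1)$ there are signs $w_i\in\{-1,1\}$ such that any independent random vectors $X_i$ in $\R^d$ with $Q(X_i)\le\alpha$ satisfy
\[
Q(X_1+\dots+X_n)\le Q(w_1U_1+\dots+w_nU_n),
\]
where the $U_i$ are independent copies of $U^\alpha$.
\end{corollary}

The proof rests on a structural statement that we call the ``ladder lemma''. Roughly, it says that the distribution function of a sum of extreme summands is a mixture of functions that move, one small step at a time, between the distribution functions of translates of the sums $\sum\pm U_i$.

Our second result allows any number of different values of $\lfloor\alpha_i^{-1}\rfloor$. It removes the error factor from the theorem of \cite{K} when the $\alpha_i$ are bounded away from zero.

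\begin{theorem}\label{t2}
For every $\alpha_0>0$ there is $V_0$ with the following property. If $X_1,\dots,X_n$ are independent random vectors in $\R^d$ with $Q(X_i)\le\alpha_i\in[\alpha_0,1)$ and $\sum_i\Var U^{\alpha_i}\ge V_0$, then \eqref{main} holds.
\end{theorem}

The last result concerns weighted sums of iid variables. For even $n$, the balancing lemma of \cite{JK} shows that $Q(\sum a_iX_i)$ is maximized over non-zero real $a_i$ by weights $\pm1$. Conjecture~1 of \cite{JK} asserts the same for odd $n$ and lattice distributions. This fails, and by an unbounded factor.

\begin{theorem}\label{t3}
For every odd $n\ge3$ and every $C>0$ there are iid finitely supported integer random variables $X_1,\dots,X_n$ such that
\[
\pr\Big(X_1+X_2-2X_3+\sum_{i=4}^n(-1)^iX_i=0\Big)>C\max_{w\in\{-1,1\}^n}Q\Big(\sum_{i=1}^nw_iX_i\Big).
\]
\end{theorem}

Section~2 contains the ladder lemma. In Section~3 we review earlier work and deduce Theorem~\ref{t1}. Sections~4 and~5 prove Theorems~\ref{t2} and~\ref{t3}. We do not prove \eqref{main} for all $(\alpha_i)$, and Section~6 explains what is missing.

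\section{Proof of the ladder lemma}

A \emph{sequence} will be a non-negative, non-zero, finitely supported function on $\Z$. It is \emph{log-concave} if its support is an interval and $f(x)^2\ge f(x-1)f(x+1)$. Such a sequence satisfies $f(x)f(y)\le f(x')f(y')$ whenever $x+y=x'+y'$ and $x',y'$ lie between $x$ and $y$. Log-concavity is preserved by convolution \cite{KG}. Put
\[
Tf(x)=f(x-1),\qquad F(f)=\sum_{x\ge1}f(x).
\]
We write $f\lr g$ if $f(y)g(x)\le f(x)g(y)$ for all $x<y$. This is the likelihood ratio order. It is transitive, and two such relations can be multiplied pointwise if the products are non-zero. If $f\lr g$, then the proportion of mass on $\{x\le0\}$ is at least as large for $f$ as for $g$. A log-concave $f$ satisfies $f\lr Tf$.

A \emph{state} is a log-concave sequence of total mass $1$. We allow two kinds of \emph{steps} $g\to g'$ between states. Each step has a \emph{pivot} $q$.
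\begin{itemize}
\item In a \emph{unit step}, $g(0)>0$ and $g'=Tg$. The pivot is $q=g+Tg$.
\item In a \emph{short step of type $(l,\beta')$}, where $l\ge2$ and $0<\beta'<1$, there is a log-concave sequence $G$ such that
\[
q(x)=\sum_{j=1}^lG(x+j),\quad g(x)=q(x)+\beta'G(x+l+1),\quad g'(x)=q(x)+\beta'G(x),
\]
and $q(0),q(1)>0$. The step is \emph{simple} if $G$ is supported at one point.
\end{itemize}
In both cases
\begin{equation}\label{NJ}
g=N+J,\qquad g'=N+TJ,\qquad J\lr q\lr TJ,
\end{equation}
where $N$ is a non-negative multiple of $q$. Indeed, take $N=0$ for a unit step and $N=(1-\beta')q$ for a short one. Hence $g\lr q\lr g'$. The \emph{weight} of the step is $F(g')-F(g)=J(0)>0$. In particular $g(0)>0$ and $g'(1)>0$.

Order $\R^d$ lexicographically. A \emph{ladder} is a measure
\[
\mu=\sum_{t=1}^{t_0}\big(F(g_t)-F(g_{t-1})\big)\,\delta_{y_t},\qquad y_1<\dots<y_{t_0},
\]
given together with steps $g_0\to g_1\to\dots\to g_{t_0}$.

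With $k,\beta$ as in \eqref{kb}, call $X$ \emph{$\alpha$-extremal} if it has $k+1$ atoms $x_0<\dots<x_k$, of which one, $x_a$, has mass $\alpha\beta$ and the others have mass $\alpha$. When $\beta=1$ we take $a=k$. Call $X$ \emph{regular} if $a\in\{0,k\}$.

\begin{lemma}[Ladder lemma]\label{ladder}
Let $\mu$ be a ladder and let $X$ be $\alpha$-extremal. Suppose that $X$ is regular, or that every short step of $\mu$ is either simple or of type $(k,\beta')$ with $\beta'\le\beta$. Then $\mu*\law(X)$ is a finite convex combination of ladders with the following properties.
\begin{itemize}
\item Each state is a translate of $g*\law(\pm U^\alpha)$ for a state $g$ of $\mu$.
\item Each short step has type $(k,\beta)$ or the type of a short step of $\mu$. It is simple if all states of $\mu$ are point masses.
\end{itemize}
\end{lemma}

We first isolate the inequality on which the lemma depends.

\begin{lemma}\label{window}
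Let $G$ be log-concave and $0<a<k$. Put $m=G(k+1)$ and
\[
A=\sum_{i=1}^a\sum_{j=1}^kG(i+j),\qquad u_A=\sum_{i=1}^aG(i),\qquad v_A=\sum_{i=1}^aG(i+k+1).
\]
Define $B,u_B,v_B$ by the same sums over $a<i\le k$. Let $S=A+B$, $u=u_A+u_B$, $v=v_A+v_B$, and assume $S>0$. Then the numbers
\[
\omega=mS-uv,\qquad\varphi=v_AS-Av,\qquad\psi=u_BS-Bu
\]
are non-negative. Moreover, for all $\beta,\beta'\in[0,1]$ we have $P_++P_-\ge0$, where
\[
P_+=\frac{B\omega}{S+\beta u}-\varphi\,\frac{u+\beta'm}{S+\beta'v},\qquad
P_-=\frac{A\omega}{S+\beta v}-\psi\,\frac{v+\beta'm}{S+\beta'u}.
\]
\end{lemma}

\begin{proof}
Summing $G(i)G(k+1+j)\le mG(i+j)$ over $1\le i,j\le k$ gives $\omega\ge0$. The relations $G(\cdot+k+1)\lr\sum_{j=1}^kG(\cdot+j)\lr G$ give $\varphi,\psi\ge0$. It follows that $P_+$ and $P_-$ are non-increasing in $\beta$ and $\beta'$, so we may take $\beta=\beta'=1$. Then
\[
P_++P_-=S\Big(m-\frac{Y}{S+u}-\frac{Z}{S+v}\Big),\qquad Y=u_B(v+m),\quad Z=v_A(u+m).
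\]
Let $h(i)=\sum_{j=0}^kG(i+j)$. We have $h(1)=u+m$, $h(k+1)=v+m$, $S+u=\sum_{i=1}^kh(i)$ and $S+v=\sum_{i=1}^kh(i+1)$. For $1\le i\le k$, log-concavity gives, term by term,
\begin{align*}
G(i)h(k+1)&\le m\,h(i),& G(i+k+1)h(1)&\le m\,h(i+1),\\
G(i)h(k+1)&\le G(k)\,h(i+1),& G(i+k+1)h(1)&\le G(k+2)\,h(i).
\end{align*}
Put $H_A=\sum_{i=1}^ah(i)$ and $H_B=\sum_{i=a+1}^kh(i+1)$. The first line yields $m(S+u)-Y\ge mH_A$ and $m(S+v)-Z\ge mH_B$. The second yields $YZ\le G(k)G(k+2)H_AH_B\le m^2H_AH_B$. Therefore
\[
\big(m(S+u)-Y\big)\big(m(S+v)-Z\big)\ge YZ.
\]
For $m>0$ this is the required inequality. For $m=0$ the first line gives $Y=Z=0$.
\end{proof}

\begin{proofof}{Lemma~\ref{ladder}}
We construct a random monotone path through the grid of cells $(t,i)$, $1\le t\le t_0$, $0\le i\le k$, and label each side that it crosses by a state. The expected increase of $F$ across the cell $(t,i)$ will be $\mu\{y_t\}\pr(X=x_i)$. We then rearrange the paths so that consecutive labels always form a step.

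Let $R=\alpha(1,\dots,1,\beta)$ and $L=\alpha(\beta,1,\dots,1)$, both supported on $\{0,\dots,k\}$. For $W\in\{R,L\}$ put
\[
W_if(x)=\sum_{j=0}^kW(j)f(x+j-i),
\]
so that $W_{i+1}f=TW_if=W_iTf$. If $g\to g'$ is a step and $0\le i\le k$, then the following are steps.
\begin{itemize}
\item[(a)] $W_ig\to W_ig'$, of the same kind and type as $g\to g'$.
\item[(b)] The unit steps $W_ig\to W_{i+1}g$ and $W_{i-1}g'\to W_ig'$.
\item[(c)] When $0<a<k$, the short steps $R_ag\to L_{a+1}g$ and $R_{a-1}g'\to L_ag'$ of type $(k,\beta)$, and also $R_ag'\to L_{a+1}g'$ if $g\to g'$ is short.
\end{itemize}
For $R_if\to L_{i+1}f$ in (c) one takes $G(x)=\alpha f(x-i-1)$. The positivity conditions follow from $g(0),g'(1)>0$, and in the last case from $g'(0)\ge q(0)>0$.

\medskip\noindent\emph{The random path.}
Let $W^e=R$ for $e<a$ and $W^e=L$ for $e\ge a$. For a sequence $f$ with $f(0)+f(1)>0$ define
\[
p_e(f)=\frac{\sum_{x\le0}W^e(x+e)f(x)}{\sum_xW^e(x+e)f(x)}\quad(0\le e<k),\qquad
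\tau(f)=\frac{\sum_{x=1-a}^0f(x)}{\sum_{x=1-a}^{k-a}f(x)}.
\]
Set $p_{-1}=0$ and $p_k=1$. Set also $\tau=0$ if $a=0$ and $\tau=1$ if $a=k$. These functions of $f$ are non-increasing with respect to $\lr$. Since $R$ and $L$ are log-concave,
\[
p_{-1}\le\dots\le p_{a-1}\le\tau\le p_a\le\dots\le p_k.
\]
Let $\xi$ be uniform on $(0,1)$. To a state $g$ of $\mu$ assign the column $i$ with $p_{i-1}(g)<\xi<p_i(g)$, and the label $R_ig$ if $\xi<\tau(g)$ and $L_ig$ otherwise.

Consider row $t$, with step $g\to g'$ and pivot $q$. The path enters this row with the column and label of $g$, moves to the right, and leaves the row with the column and label of $g'$. It passes from column $e$ to column $e+1$ exactly when $p_e(g')<\xi<p_e(g)$. If $\xi>p_e(q)$, we call this passage \emph{early} and label it $W^e_{e+1}g$. Otherwise we call it \emph{late} and label it $W^e_eg'$. The \emph{gain} at a visited cell is the value of $F$ at its exit label minus the value at its entry label. At other cells the gain is zero.

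\medskip\noindent\emph{The expected gains.}
Put $\Phi_f(x)=\sum_{z>x}f(z)$ and $c_e=\sum_{i\le e}\pr(X=x_i)$, and let
\[
F_e(f)=F(W^e_ef)=\sum_jW^e(j)\Phi_f(j-e),\qquad F^-_e(f)=\sum_{j\le e}W^e(j)\Phi_f(j-e).
\]
Since $\Phi_{Tf}-\Phi_f=f$, for $-1\le e\le k$ we have
\begin{equation}\label{slope}
F_e^-(Tf)-F_e^-(f)=p_e(f)\big(F_e(Tf)-F_e(f)\big).
\end{equation}
Let $\Lambda_e(g)=\E[F(\text{label of }g);\ \xi<p_e(g)]$. We claim that
\begin{equation}\label{Lam}
\Lambda_e(g)-c_eF(g)=p_e(g)F_e(g)-F_e^-(g)=p_e(g)F_e(Tg)-F^-_e(Tg).
\end{equation}
The second equality is \eqref{slope}. We prove the first by induction, starting from the trivial case $e=-1$. For $e\ne a$ it follows from
\begin{gather*}
\Lambda_e(g)-\Lambda_{e-1}(g)=(p_e(g)-p_{e-1}(g))F_e(g),\\
F_{e-1}(Tg)=F_e(g),\qquad F^-_{e-1}(Tg)=F_e^-(g)-\alpha F(g).
\end{gather*}
For $e=a$ the induction hypothesis gives
\[
\Lambda_a(g)=p_a(g)F_a(g)+\tau(g)\big(F(R_ag)-F(L_ag)\big)-\alpha\sum_{j=0}^{a-1}\Phi_g(j-a)+c_{a-1}F(g).
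\]
The second term on the right equals $\alpha(1-\beta)(\Phi_g(-a)-\Phi_g(0))$. Thus the second and third terms add up to $\alpha\beta F(g)-F_a^-(g)$, and \eqref{Lam} follows.

By telescoping, the expected total gain in the cells $(t,0),\dots,(t,e)$ is
\[
\Lambda_e(g')-\Lambda_e(g)+\big(p_e(g)-p_e(q)\big)F_e(Tg)+\big(p_e(q)-p_e(g')\big)F_e(g').
\]
By \eqref{Lam} this equals
\[
c_e\mu\{y_t\}+\big(F_e^-(Tg)-F_e^-(g')\big)-p_e(q)\big(F_e(Tg)-F_e(g')\big).
\]
Now $Tg-g'=TN-N$ is a multiple of $Tq-q$, so the last two terms cancel by \eqref{slope}. Hence the expected gain at $(t,i)$ is $\mu\{y_t\}\pr(X=x_i)$.

\medskip\noindent\emph{Reduction to single cells.}
Each side of a cell carries a sub-probability distribution of labels. The expected gains do not change if we modify such a distribution while keeping its mass and its integral of $F$. Suppose that, after such modifications, the entry and exit distributions of every cell have a coupling supported on steps. Following these couplings from cell to cell gives a new random monotone path whose consecutive labels form steps. The points $y_t+x_i$ increase strictly along it. So the path defines a random ladder with expectation $\mu*\law(X)$. We shall use only the steps (a)--(c), so the ladders will have the stated properties.

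If $i\ne a$, or if $X$ is regular, the coupling given by $\xi$ already works. All labels of the cell then have the same letter $W$, and a late entry is never followed by an early exit because $p_{i-1}(q)\le p_i(q)$. The remaining possibilities are (a) and (b).

From now on $i=a$ and $0<a<k$. If $g\to g'$ is a unit step, the coupling given by $\xi$ works again. The entry label is $R_ag$ or $L_ag$, the exit label is $R_{a+1}g$ or $L_{a+1}g$, and the letter cannot change from $L$ to $R$ because $\tau(g')\le\tau(g)$.

Suppose then that $g\to g'$ is short. The entry and exit labels, with their masses, are
\[
\begin{array}{ll@{\qquad}ll}
I_0=R_ag: & \tau(g)-p_{a-1}(q), & O_0=L_ag': & p_a(q)-\tau(g'),\\
I_1=R_{a-1}g': & p_{a-1}(q)-p_{a-1}(g'), & O_1=L_{a+1}g: & p_a(g)-p_a(q),\\
I_2=L_ag: & p_a(g)-\tau(g), & O_2=R_ag': & \tau(g')-p_{a-1}(g').
\end{array}
\]
By (a)--(c), $I_j\to O_{j'}$ is a step whenever $j\ne j'$. Let $s_j$ be the total mass $p_a(g)-p_{a-1}(g')$ minus the masses of $I_j$ and $O_j$. By Hall's theorem for measures, it is enough to have $s_0,s_1,s_2\ge0$. Writing $\Delta_+=p_a-\tau$ and $\Delta_-=\tau-p_{a-1}$, we find
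\begin{gather*}
s_1=p_a(q)-p_{a-1}(q)\ge0,\qquad s_2=\tau(g)-\tau(g')\ge0,\\
s_0=E_++E_-,\qquad E_+=\Delta_+(g)-\Delta_+(q),\qquad E_-=\Delta_-(g')-\Delta_-(q).
\end{gather*}
We have $\Delta_+=(1-\tau)\rho_+$ and $\Delta_-=\tau\rho_-$, where, with $S(f)=\sum_{x=1-a}^{k-a}f(x)$,
\[
\rho_+(f)=\frac{\beta f(-a)}{S(f)+\beta f(-a)},\qquad
\rho_-(f)=\frac{\beta f(k+1-a)}{S(f)+\beta f(k+1-a)}.
\]
With respect to $\lr$, the function $\rho_+$ is non-increasing and $\rho_-$ is non-decreasing.

If the step is simple, $q$ is supported on an interval containing $0$, and $g'$ differs from $q$ only at the next point to the right. Either $q(k+1-a)=0$, and then $\Delta_-(q)=0$, or $g'=q$ up to the point $k+1-a$, and then $E_-=0$. So $E_-\ge0$. In the same way $E_+\ge0$, and we are done in this case.

\medskip\noindent\emph{Steps of type $(k,\beta')$ with $\beta'\le\beta$.}
Use the notation of Lemma~\ref{window} for the sequence $G(\cdot-a)$. Then $S=S(q)$, $\tau(q)=A/S$, $u=q(-a)$ and $v=q(k+1-a)$. Put
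\[
D_+=S+\beta u+\beta'v+\beta\beta'm,\qquad D_-=S+\beta v+\beta'u+\beta\beta'm.
\]
We have
\[
\Delta_+(g)=\frac{\beta(u+\beta'm)(B+\beta'v_B)}{(S+\beta'v)D_+},\qquad
\Delta_-(g')=\frac{\beta(v+\beta'm)(A+\beta'u_A)}{(S+\beta'u)D_-},
\]
and $\Delta_\pm(q)$ are the same expressions with $\beta'=0$. Subtracting gives
\[
E_\pm=\frac{\beta\beta'P_\pm}{SD_\pm}.
\]
By Lemma~\ref{window}, at most one of $E_+,E_-$ is negative. If neither is, we are done. The whole construction is invariant under reversing the grid and replacing each $f(x)$ by $f(1-x)$. This exchanges $R$ with $L$, $g$ with $g'$, $a$ with $k-a$ and $E_+$ with $E_-$. So it suffices to treat the case $z:=-E_->0$, which we do by a modification inside row $t$.

Let
\[
r=\frac{F(O_2)-F(O_0)}{F(O_1)-F(O_0)}=\frac{(1-\beta)(S+\beta'u)}{(1-\beta')(S+\beta u)}\le\frac{S+\beta'u}{S+\beta u}\le1.
\]
The identities
\[
SD_+=(S+\beta u)(S+\beta'v)+\beta\beta'\omega,\qquad SD_-=(S+\beta v)(S+\beta'u)+\beta\beta'\omega
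\]
and $\beta'\le\beta$ show that $rD_+\le D_-$. Since $P_+\ge-P_-$, we get
\begin{equation}\label{r1}
rz\le E_+\le p_a(g)-p_a(q).
\end{equation}
Log-concavity of $q$ gives $uv\le q(1-a)q(k-a)\le S^2$, whence $\rho_-(q)\le1-\rho_+(q)$. Using the monotonicity of $\rho_\pm$ and the identity $1-p_a=(1-\tau)(1-\rho_+)$, we obtain
\begin{equation}\label{r2}
z\le\rho_-(q)\big(\tau(q)-\tau(g')\big)\le(1-\rho_+(q))\big(\tau(q)-\tau(g')\big)\le p_a(q)-p_a(g').
\end{equation}
Finally, $p_a(q)=\frac{A+\beta u}{S+\beta u}$ and $p_{a+1}(q)\ge\frac{A+\beta u}{S+\beta u-q(k-a)}$. Hence
\begin{equation}\label{r3}
p_{a+1}(q)-p_a(q)\ge\tau(q)\frac{q(k-a)}{S+u}\ge\tau(q)\frac{v}{S+v}\ge\Delta_-(q)\ge z.
\end{equation}
The second inequality here follows by summing $vq(x)\le q(k-a)q(x+1)$ over $-a\le x\le k-a$.

The side between $(t,a)$ and $(t,a+1)$ carries $O_1$ with mass $p_a(g)-p_a(q)$ and $O_0$ with mass $p_a(q)-p_a(g')$. On this side, replace mass $rz$ of $O_1$ and mass $(1-r)z$ of $O_0$ by mass $z$ of $O_2$. This is possible by \eqref{r1} and \eqref{r2}, and it keeps the integral of $F$ by the definition of $r$.

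In the cell $(t,a)$, the numbers $s_0,s_1,s_2$ become $E_+-rz$, $s_1+rz$ and $s_2-z$. They are non-negative by \eqref{r1} and \eqref{r2}. In the cell $(t,a+1)$, the original coupling gave mass $p_{a+1}(q)-p_a(q)$ to $O_1\to L_{a+1}g'$ and mass $p_a(q)-p_a(g')$ to $O_0\to L_{a+1}g'$. By \eqref{r3} and \eqref{r2} we can reduce these by $rz$ and $(1-r)z$, and give mass $z$ to $O_2\to L_{a+1}g'$, which is a step by (c). No other cell is affected, so the proof is complete.
\end{proofof}

\section{Sums with prescribed bounds on the atoms}

For equal $\alpha_i$ with $\alpha_i^{-1}$ an integer, \eqref{main} goes back to Rogozin \cite{Rogozin}; see also Leader and Radcliffe \cite{LR}. As explained in \cite{K}, results of Lev \cite{Lev} and of Madiman, Wang and Woo \cite{MWW} give it whenever there are no fractional indices. Singhal \cite{Singhal} showed that already for Bernoulli variables and odd $n$ the best signs can be far from balanced, which is why \eqref{main} involves a maximum over signs. The argument of \cite{JK} allows fractional indices, but it relies on pairing the summands to make them symmetric. Ju\v skevi\v cius \cite{J} solved the analogous problem for concentration in intervals, where the extremal laws are symmetric. The general form of \eqref{main} is stated as Conjecture~1.3 in \cite{K}.

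Let us outline the rest of the proof of Theorem~\ref{t1}. As in \cite{JK}, we pass to extremal summands. We divide them into two groups and use the ladder lemma to write the law of each partial sum as a mixture of ladders. It then remains to bound the convolution of two ladders, and for this no condition on the types of steps is needed.

The use of conditional distribution functions to build monotone paths, both above and in the next lemma, comes from Efron's monotonicity theorem \cite{Efron} and the product theorem of Harper \cite{Harper} and Hsieh and Kleitman \cite{HK}. Those results need log-concave weights. Short steps are what allows a light atom in the interior of the support.

\begin{lemma}\label{two}
Let $\mu$ and $\tilde\mu$ be ladders, and suppose that $\max_x(g*h)(x)\le M$ for all states $g$ of $\mu$ and $h$ of $\tilde\mu$. Then every atom of $\mu*\tilde\mu$ has mass at most $M$.
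\end{lemma}

\begin{proof}
Let $\langle f,h\rangle=\sum_xf(x)h(1-x)$, and let $\langle f,h\rangle_-$ be the same sum over $x\le0$. Where it is defined, $p(f,h)=\langle f,h\rangle_-/\langle f,h\rangle$ does not increase when $f$ goes up and $h$ goes down in the order $\lr$.

Take steps $g\to g'$ of $\mu$ and $h\to h'$ of $\tilde\mu$, with data $q,N,J$ and $\tilde q,\tilde N,\tilde J$ as in \eqref{NJ}. The numbers $\theta=p(q,\tilde q)$, $p(g,h')$ and $p(g',h)$ are defined, and $p(g',h)\le\theta\le p(g,h')$. The bilinear form $[f_1,f_2]=\langle f_1,f_2\rangle_--\theta\langle f_1,f_2\rangle$ is non-negative if $f_1\lr q$ and $\tilde q\lr f_2$, and non-positive if both relations are reversed. Expanding by \eqref{NJ},
\[
[g,h']-[g',h]\ge[J,T\tilde J]-[TJ,\tilde J]=J(0)\tilde J(0).
\]
On the other hand, $[g,h']\le M(p(g,h')-\theta)$ and $-[g',h]\le M(\theta-p(g',h))$.

Thus the product of the masses of the $t$th atom of $\mu$ and the $s$th atom of $\tilde\mu$ is at most $M$ times the length of the interval
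\[
\big(p(g_t,h_{s-1}),\ p(g_{t-1},h_s)\big)\subseteq(0,1).
\]
If two pairs of atoms have the same sum, their indices satisfy, say, $t<t'$ and $s>s'$. Then $p(g_{t'-1},h_{s'})\le p(g_t,h_{s-1})$, so their intervals are disjoint. Summing over all pairs with a given sum proves the lemma.
\end{proof}

\begin{proofof}{Theorem~\ref{t1}}
Fix $x\in\R^d$ and an index $i$, and let $f(y)=\pr(\sum_{j\ne i}X_j=x-y)$. Then $\pr(\sum X_j=x)=\E f(X_i)$ and $\sum_yf(y)\le1$. Under the constraint $Q(X_i)\le\alpha_i$, this expectation is maximized by placing mass $\alpha_i$ on the largest values of $f$ in turn until no mass is left. Doing this for each $i$, we may assume that $X_i$ is $\alpha_i$-extremal. If $i$ is not fractional, then $k=1$ or $\beta=1$, so $X_i$ is regular.

Take one of the two sets of fractional indices. Start from $\delta_0$, which is a ladder with one unit step between point masses. Convolve it with the laws of the $X_i$ from this set in order of increasing $\beta$, applying Lemma~\ref{ladder} to each ladder of the current mixture. If $k$ is constant on the set, the hypothesis of the lemma holds at every stage. If the set has at most two elements, there are no short steps at the first stage and only simple ones at the second. Do the same for the other set. Then add the variables with non-fractional indices to either group; the lemma applies because they are regular.

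The laws of both partial sums are now mixtures of ladders. The convolution of a state from the first mixture with a state from the second is a translate of the law of $\sum w_iU_i$ for some signs $w_i$. Lemma~\ref{two} with $M=M(\alpha_1,\dots,\alpha_n)$ gives \eqref{main}.
\end{proofof}

\section{Sums with large variance}

We shall show that in an optimal configuration the law of the sum of any $n-1$ summands is strictly concave near its maximum. This determines the remaining summand. We need a standard form of the local limit theorem. Let $\phi$ be the standard normal density and let $\nabla^2f(x)=f(x+1)-2f(x)+f(x-1)$. A prime on a random variable denotes an independent copy.

\begin{lemma}\label{llt}
Fix $c_1,C_1>0$. Let $Z_i$ be finitely many independent integer random variables, each supported on an interval of length at most $C_1$. Suppose that their sum has law $f$, mean $b$ and variance $\sigma^2\in[c_1V,C_1V]$. Suppose also that $\sum_i\pr(Z_i-Z_i'=s)\ge c_1V$ for all $s$ in a set with greatest common divisor $1$. Then, as $V\to\infty$, uniformly in $x$ and in the $Z_i$,
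\[
f(x)=\frac1\sigma\phi\Big(\frac{x-b}\sigma\Big)+o(V^{-1/2}),\qquad
\nabla^2f(x)=\frac1{\sigma^3}\phi''\Big(\frac{x-b}\sigma\Big)+o(V^{-3/2}).
\]
\end{lemma}

\begin{proof}
The set in the hypothesis lies in $[-C_1,C_1]$. The inequality $|z|\le e^{-(1-|z|^2)/2}$ therefore bounds the modulus of the characteristic function of the sum by $e^{-cV\theta^2}$ on $[-\pi,\pi]$, with $c=c(c_1,C_1)>0$. By Lyapunov's theorem the characteristic function of the standardized sum tends to $e^{-t^2/2}$. Substitute $\theta=t/\sigma$ in the inversion formula, which for $\nabla^2f$ has the extra factor $2\cos\theta-2$, and use dominated convergence.
\end{proof}

\begin{proofof}{Theorem~\ref{t2}}
Let $V=\sum\Var U_i$. The letters $c,C$ denote positive constants depending only on $\alpha_0$, and the same holds for the constants in $O(\cdot)$. We fix a small $\varepsilon>0$, let $c_\varepsilon,C_\varepsilon$ depend on it too, and take $V$ large in terms of $\varepsilon$. Note that $c(1-\alpha_i)\le\Var U_i\le C(1-\alpha_i)$.

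As in Section~3 we may assume that $X_i$ is $\alpha_i$-extremal. The atoms generate a free Abelian group of finite rank, which has a homomorphism to $\Z$ that is injective on the atoms. So we may also assume that the $X_i$ are integer-valued. Put $S=\sum X_i$. The probability $\pr(S=t)$ takes finitely many values over all such configurations and all $t$, and we choose a maximizing one. Since $\pr(U_i-U_i'=1)=\alpha_i(1-\alpha_i)$, Lemma~\ref{llt} applies to the $U_i$ and gives
\begin{equation}\label{low}
\pr(S=t)\ge(1-o(1))(2\pi V)^{-1/2}.
\end{equation}

\noindent\emph{A common lattice.}
This part follows the method of Hal\'asz \cite{Halasz} and Nguyen and Vu \cite{NV}. For $s\ne0$ let $\nu_i(s)=\pr(X_i-X_i'=s)$ and $\nu=\sum\nu_i$. The total mass $|\nu|$ is at least $cV$. Put $\Psi(\theta)=\sum_s\nu(s)(1-\cos2\pi s\theta)$. Fourier inversion with \eqref{low}, and Jensen's inequality, give respectively
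\[
\int_0^1e^{-\Psi/2}\ge\frac c{\sqrt V},\qquad
\int_0^1e^{-\Psi/4}\le\int_0^1e^{-|\nu|(1-\cos2\pi\theta)/4}\,d\theta\le\frac C{\sqrt V}.
\]
So the probability measure $\lambda$ on $[0,1]$ with density proportional to $e^{-\Psi/2}$ has density at most $C\sqrt V$, and $\int\Psi\,d\lambda\le C$.

Let $\|s\|$ be the norm of $1-e^{2\pi\mathrm{i}s\theta}$ in $L^2(\lambda)$. It is subadditive in $s$, and $\sum\nu(s)\|s\|^2\le C$. If $\|s\|\le1$ then $\hat\lambda(s)\ge\frac12$, so by Parseval's identity there are at most $C\sqrt V$ such $s$.

Let $B_0=\{s\ne0:\|s\|^2\le C/(\varepsilon V)\}$, with $C$ chosen so that $\nu$ has mass at most $\varepsilon V$ outside $B_0$. Take $s,s'\in B_0$ and write $s/s'=p/q$ in lowest terms. For $j=\lfloor c\sqrt{\varepsilon V}\rfloor$, the integers $xs+ys'$ with $0\le x<\min(j,|q|)$ and $0\le y<j$ are distinct and satisfy $\|xs+ys'\|\le1$. Hence $j\min(j,|q|)\le C\sqrt V$, so $|q|\le C_\varepsilon$. By symmetry $|p|\le C_\varepsilon$. In particular $|B_0|\le C_\varepsilon$.

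Let $B=\{s\in B_0:\nu(s)\ge\varepsilon V/|B_0|\}$. This set is symmetric and $\nu(B^c)\le2\varepsilon V$, so it is non-empty. Let $h$ be its greatest common divisor. The bound on the ratios gives $|s|\le C_\varepsilon h$ for $s\in B$.

\medskip\noindent\emph{Conditioning.}
Join two atoms of $X_i$ if their difference is in $B$, and let $\mathcal C_i$ be the random connected component containing $X_i$. Given all the $\mathcal C_i$, the variables $X_i/h$ are independent, and each is a translate of an integer variable supported on an interval of length $C_\varepsilon$. We claim that
\begin{equation}\label{var}
\Var U_i-C\nu_i(B^c)\le\E\Var(X_i/h\mid\mathcal C_i)\le C_\varepsilon\Var U_i.
\end{equation}
The upper bound follows from the bound on the supports and $\Var U_i\ge c(1-\alpha_i)$. For the lower bound, note that $U^\alpha$ has the least variance among integer variables with the same atom sizes. Indeed, the $k+1$ integers closest to any given real number are consecutive, with the farthest at an end. This settles the case of a connected graph. If two atoms of mass $\alpha_i$ lie in different components, then $\nu_i(B^c)\ge\alpha_0^2$ and the bound is trivial. Otherwise only the light atom is separated, so $\nu_i(B^c)\ge\alpha_0^2\beta$. In this case
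\[
\E\Var(X_i/h\mid\mathcal C_i)\ge k\alpha_i\frac{k^2-1}{12}=\Var U_i-k\alpha_i^2\beta\frac{(k+1)^2}4,
\]
and \eqref{var} is proved.

For $s\in B$, the probability that two conditionally independent copies of $X_i$ given $\mathcal C_i$ differ by $s$ has expectation at least $\nu_i(s)$. The $\mathcal C_i$ are independent, so we can apply Chernoff's bound to these probabilities and to the variances in \eqref{var}. We find that, for each fixed $i$ and outside an event of probability $e^{-c_\varepsilon V}$, the conditional law of $(S-X_i)/h$ is a translate of a law to which Lemma~\ref{llt} applies, with constants $c_\varepsilon,C_\varepsilon$ and with $\sigma^2\ge(1-C\varepsilon)V$.

\medskip\noindent\emph{Concavity.}
Let $f$ be the law of $S-X_i$ and let $y_0$ be its mode. Then $f(y_0)\ge\pr(S=t)$, while the conditional laws just described have no atom above $(1+C\varepsilon)(2\pi V)^{-1/2}$. By \eqref{low} and Markov's inequality, outside an event of probability $O(\sqrt\varepsilon)$ the conditional probability of $y_0$ is at least $(1-\sqrt\varepsilon)(2\pi V)^{-1/2}$. Such a conditional law is supported on $y_0+h\Z$, has $\sigma=(1+O(\sqrt\varepsilon))\sqrt V$, and has mean $y_0+O(\varepsilon^{1/4}h\sqrt V)$.

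The other conditional laws contribute $O(\sqrt\varepsilon\,V^{-1/2})$ to the values of $f$ and $O(\sqrt\varepsilon\,V^{-3/2})$ to its second differences with step $h$. So $f=O(\sqrt\varepsilon\,V^{-1/2})$ outside $y_0+h\Z$, and $f_0(x)=f(y_0+hx)$ satisfies, uniformly in $x\in\Z$,
\[
\sqrt V f_0(x)=\phi(x/\sqrt V)+O(\varepsilon^{1/4}),\qquad V^{3/2}\nabla^2f_0(x)=\phi''(x/\sqrt V)+O(\varepsilon^{1/4}).
\]
If $\varepsilon$ is small enough, the $k+1$ largest values of $f$ are therefore attained only at points $y_0+hx$ with $|x|\le\sqrt V/2$, and $f_0$ is strictly concave on this range.

Our configuration maximizes $\pr(S=t)=\E f(t-X_i)$. So the atoms of $t-X_i$ occupy $k+1$ largest values of $f$, and if $\beta<1$ the light atom occupies the least of them. By strict concavity these points are consecutive in $y_0+h\Z$, and the least value occurs only at an end. Hence $X_i$ is distributed as a translate of $\pm hU_i$. Since $h$ does not depend on $i$, we conclude that $\pr(S=t)\le M(\alpha_1,\dots,\alpha_n)$.
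\end{proofof}

\section{Weights other than $\pm1$}

The example exploits the fact that the equation $x+y=2z$ has many solutions in a set that contains the midpoints of its heavy atoms.

\begin{proofof}{Theorem~\ref{t3}}
Let $n=2r+1$ and $p\in(0,1)$, and let $e_1,\dots,e_N$ be the standard basis of $\Z^N$. Let $I,J$ be independent and uniform on $\{1,\dots,N\}$. With probability $p$ let $X=2e_I$ (we say that $X$ is \emph{pure}), and otherwise let $X=e_I+e_J$. Take independent copies $X_1,\dots,X_n$.

The weighted sum in the theorem vanishes if $X_3$ is the only variable that is not pure, its two indices are those of $X_1$ and $X_2$, and $X_4=X_5,\dots,X_{n-1}=X_n$. This has probability at least $p^{n-1}(1-p)N^{-r-1}$.

Now fix signs $w_i$ and a point $x$ in the support of $\sum w_iX_i$. The point $x$ has at most $2n$ non-zero coordinates. Condition on which variables are pure, and suppose that $j$ of them are not. The sum is then a combination of $n+j$ independent uniform basis vectors. A pure variable contributes the coefficient $2w_i$, and any other variable contributes the coefficient $w_i$ twice. In an outcome with sum $x$, group equal basis vectors together. Every group whose index is outside the support of $x$ has coefficients adding up to zero. So the conditional probability of $x$ is $O_n(N^{\rho-n-j})$, where $\rho$ is the largest number of disjoint non-empty zero-sum sets of coefficients.

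Always $\rho\le\lfloor(n+j)/2\rfloor$. This gives $O_n(N^{-r-1})$ for $j=0$ and $O_n(N^{-r-2})$ for $j\ge2$. For $j=1$ the two odd coefficients are equal, so the coefficients cannot be split into cancelling pairs. Hence $\rho\le r$, and we again get $O_n(N^{-r-2})$. Altogether
\[
Q\Big(\sum w_iX_i\Big)\le C_n\big(p^nN^{-r-1}+N^{-r-2}\big).
\]
The ratio of the lower bound to this upper bound tends to $(1-p)/(C_np)$ as $N\to\infty$, which exceeds $C$ for small $p$. Finally, the homomorphism $e_i\mapsto(4n+1)^i$ is injective on $[-2n,2n]^N\cap\Z^N$, so it turns the example into an integer-valued one.
\end{proofof}

\section{Open problems and concluding remarks}

Ju\v skevi\v cius's conjecture that \eqref{main} holds for all $(\alpha_i)$ remains open. By Theorem~\ref{t1}, a counterexample would need at least five fractional indices, with at least three different values of $\lfloor\alpha_i^{-1}\rfloor$ among them. By Theorem~\ref{t2}, its variance $\sum\Var U_i$ would be bounded in terms of $\min\alpha_i$.

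The hypothesis of Theorem~\ref{t1} is used only at the cells where a short step meets the light atom of a new summand. There the analogue of Lemma~\ref{window} fails for steps of type $(l,\beta')$ with $l\ne k$. For instance, take $k=3$, $a=1$ and $\beta=\beta'$, and let $G(\cdot-1)$ be constant on a long interval starting at $2$. As $l\to\infty$, we have $E_+=O(l^{-2})$, while $E_-$ is negative of order $l^{-1}$. This is an obstacle for our particular paths, and other paths might avoid it.

\begin{question}
Is the law of every sum of independent $\alpha_i$-extremal random variables a mixture of ladders whose states are translates of the laws of $\sum\pm U_i$?
\end{question}

By Lemma~\ref{two}, a positive answer would prove \eqref{main} in full.

\end{document}
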